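\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\clu}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}

\title{KMS states on $C_{c}^{*}(\bbn^2)$ from the CAR algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arjunan, Sruthymurali and Sundar proved that, for the time evolution given
by $c(m,n)=m+n\theta$ with $\theta>0$, the $C^*$-algebra $C_c^*(\bbn^2)$ has
a continuum of extremal $\beta$-KMS states of each of the types I, II and
III, for every $\beta>0$. We give a short proof which treats all three types
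and all values of $\theta$ at once, and which uses neither groupoids nor
ergodic theory. It rests on the observation that, in suitable quotients of
$C_c^*(\bbn^2)$, the joint defect projection of the two generators cuts out
the CAR algebra. For irrational $\theta$, the same proof yields every type
$\mathrm{III}_\lambda$.
\end{abstract}

\maketitle

\noindent {\bf AMS Classification No. :} Primary 46L30; Secondary 46L05, 46L36.

\section{Introduction}

Pairs of commuting isometries with commuting range projections, and the
$C^*$-algebras they generate, have been studied by Salas (\cite{Salas}) and
by Murphy (\cite{Murphy}). The universal algebra of this kind is denoted
$C_c^*(\bbn^2)$, where $\bbn=\{0,1,2,\dots\}$. Its generators are isometries
$v_a$, $a\in\bbn^2$, and its relations are
\begin{enumerate}
\item[(C1)] $v_av_b=v_{a+b}$ for all $a,b\in\bbn^2$;
\item[(C2)] the projections $e_a:=v_av_a^*$ commute with one another.
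\end{enumerate}
Fix $\theta>0$ and $\beta>0$ throughout. The homomorphism $c:\bbz^2\to\bbr$,
$c(m,n):=m+n\theta$, gives a time evolution $\sigma$ on $C_c^*(\bbn^2)$ with
\[
\sigma_t(v_a)=e^{itc(a)}v_a .
\]
The type of an extremal $\beta$-KMS state for $\sigma$ is the type of the
factor generated by its GNS representation.

The main theorem of Arjunan, Sruthymurali and Sundar (the concluding theorem
of \cite{SAS}) asserts that there is a continuum of extremal $\beta$-KMS
states of type II and a continuum of type III. They also obtain a continuum
of type I. Their proof realises $C_c^*(\bbn^2)$ as a groupoid $C^*$-algebra
and reduces the problem to finding ergodic conformal measures. These are then
constructed separately for each type, and separately for $\theta$ irrational,
for $\theta=1$ and for the other rational values. The continuum of type III
examples depends on Nakada's theorems on cylinder flows over irrational
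rotations (see \cite{Nakada}, \cite{ANSS}). Sundar later determined, for
rational $\theta$, which types $\mathrm{III}_\lambda$ with $0<\lambda<1$
occur (\cite{Sundar}). He remarks there that, as far as he knows, Nakada's
work is required to get even one type III example when $\theta$ is irrational.

This paper gives a direct proof of the theorem. The steps are as follows.
\begin{enumerate}
\item[(1)] Let $S\subset\bbz^2$ consist of the finite sums of distinct terms
of a rapidly growing sequence $g_k=(m_k,-n_k)$. Represent $C_c^*(\bbn^2)$ by
translations on $\ell^2(S+\bbn^2)$. The projection
$q:=(1-e_{(1,0)})(1-e_{(0,1)})$ cuts the image down to the CAR algebra
$\bigotimes_{k\geq1}M_2(\bbc)$ (Section 2).
\item[(2)] Some extremal $\beta$-KMS state factors through this
representation and does not vanish on $q$. On the CAR algebra, the KMS
condition forces it to be a multiple of the product state with eigenvalue
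ratios $e^{-\beta c(g_k)}$ (Section 3).
\item[(3)] Choosing $c(g_k)$ close to $k$, to $0$ or to $1$ gives type I, II
or III respectively. Passing to subsequences gives a continuum of each
(Section 4).
\end{enumerate}
No result of \cite{SAS} or \cite{Sundar} enters the proof. The facts about
factors that we quote are textbook material, and are listed at the start of
Section 3. At no extra cost, we obtain all the types $\mathrm{III}_\lambda$
for irrational $\theta$. This answers the second part of the question with
which \cite{SAS} ends (Remark \ref{question}).

Several of the ideas have earlier sources. The representations by
translations on subsets of $\bbz^2$ are those of \cite{Salas}. Producing
factors of type II and III from a CAR subquotient goes back to Glimm
(\cite{Glimm}). Sum sets such as $S$ underlie the $(C,F)$-construction of
rank-one actions (see \cite{DV}), and the nearest precursor in the present
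setting is the adding machine example for $\theta=1$ in Section 4 of
\cite{SAS}. Obtaining a KMS state as a limit of Gibbs states is in the spirit
of Patterson's construction of conformal measures (\cite{Patterson}) and of
the cooling lemma of Exel and Laca (\cite{EL}). For the general relation
between KMS states on an algebra and on a corner, see \cite{LN} and
\cite{Thomsen}.

\section{The CAR algebra as a corner}

In this section, we construct the representations that we need and compute
their compressions by $q$. Write $\clc:=C_c^*(\bbn^2)$. A \emph{word} is a
finite product of letters $v_a$ and $v_a^*$. Its \emph{degree} is the sum of
the degrees of its letters, where $v_a$ has degree $a$ and $v_a^*$ has degree
$-a$. The words span a dense $^*$-subalgebra of $\clc$. We order $\bbz^2$
coordinatewise, and write $g=g^+-g^-$ for the decomposition of $g\in\bbz^2$
into positive and negative parts. Set
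\[
q:=(1-e_{(1,0)})(1-e_{(0,1)}),\qquad z_g:=q\,v_{g^-}^*v_{g^+}\,q .
\]
Then $q$ is a projection, and $z_g$ is a linear combination of words of
degree $g$.

\begin{dfn}
A sequence $g_k=(m_k,-n_k)$, $k\geq1$, in $\bbz^2$ is called lacunary if
$m_1,n_1\geq1$, and $m_{k+1}\geq3m_k$ and $n_{k+1}\geq3n_k$ for all $k$.
\end{dfn}

Fix a lacunary sequence. With all sums finite, define
\begin{align*}
S&:=\Big\{\sum_k\epsilon_kg_k:\epsilon_k\in\{0,1\}\Big\},\\
D&:=S-S=\Big\{\sum_k\eta_kg_k:\eta_k\in\{-1,0,1\}\Big\}.
\end{align*}

\begin{lmma}\label{digits}
\begin{enumerate}
\item[(1)] An element of $D$ determines its coefficients $\eta_k$.
\item[(2)] For every $h\in\bbz^2$, the set $\{d\in D:d\leq h\}$ is finite.
For $h=0$, it is $\{0\}$.
\end{enumerate}
\end{lmma}
\textit{Proof.} We have $\sum_{j<k}m_j<m_k/2$ and $\sum_{j<k}n_j<n_k/2$. If
two expansions of the same element differed, with $k$ the last index at which
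they do, we would get $m_k\leq2\sum_{j<k}m_j<m_k$. This proves (1).

Let $d\in D$ be non-zero, and let $\eta_k$ be its last non-zero coefficient.
If $\eta_k=1$, the first coordinate of $d$ exceeds $m_k/2$. If $\eta_k=-1$,
the second coordinate exceeds $n_k/2$. So $d\leq0$ is impossible, and
$d\leq h$ bounds $k$ in terms of $h$. This proves (2). \hfill $\Box$

\medskip
Put $A:=S+\bbn^2$. The isometries $\delta_y\mapsto\delta_{y+a}$ of
$\ell^2(A)$ have diagonal range projections. Hence, there is a representation
$\pi$ of $\clc$ on $\ell^2(A)$ with $\pi(v_a)\delta_y=\delta_{y+a}$. The
range of $\pi(q)$ is spanned by those $\delta_y$ for which neither $y-(1,0)$
nor $y-(0,1)$ lies in $A$, that is, for which $y$ is minimal in $A$. By Lemma
\ref{digits}(2), distinct points of $S$ are incomparable, so the set of
minimal points of $A$ is $S$. Thus $\pi(q)$ is the projection onto
$\ell^2(S)$, and we regard $\pi(q\clc q)$ as acting on $\ell^2(S)$.

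By Lemma \ref{digits}(1), each $s\in S$ has well defined digits
$\epsilon_k(s)\in\{0,1\}$. Define $U_k$ on $\ell^2(S)$ by
\[
U_k\delta_s:=\begin{cases}\delta_{s+g_k}&\text{if }\epsilon_k(s)=0,\\
0&\text{if }\epsilon_k(s)=1.\end{cases}
\]
In other words, $U_k$ acts on the $k$-th digit as the matrix
$\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and leaves the
other digits alone. The operators $U_k$ therefore generate mutually commuting
unital copies of $M_2(\bbc)$, and
\[
\clu:=C^*(U_1,U_2,\dots)=\bigotimes_{k\geq1}M_2(\bbc)
\]
is the CAR algebra.

\begin{ppsn}\label{corner}
We have $\pi(q\clc q)=\clu$. Moreover, $\pi(z_{g_k})=U_k$ for every $k$, and
$\pi(z_g)=0$ for $g\notin D$.
\end{ppsn}
\textit{Proof.} The operator $T_g:=\pi(z_g)$ sends $\delta_s$ to
$\delta_{s+g}$ if $s+g\in S$, and to $0$ otherwise. So $T_g=0$ for
$g\notin D$. For $g=\sum_k\eta_kg_k\in D$, Lemma \ref{digits}(1) shows that
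$s+g\in S$ if and only if $\epsilon_k(s)+\eta_k\in\{0,1\}$ for all $k$. Hence,
\[
T_g=\prod_{\eta_k=1}U_k\prod_{\eta_k=-1}U_k^* .
\]
Thus every $T_g$ lies in $\clu$. Also $T_{g_k}=U_k$, which gives
$\clu\subset\pi(q\clc q)$.

For the other inclusion, let $w$ be a word of degree $g$, and let $F$ be the
finite set of degrees of its final segments. Applying the letters one at a
time, we see that $\pi(w)\delta_y$ is $\delta_{y+g}$ if $y+F\subset A$, and
is $0$ otherwise. Therefore,
\[
\pi(qwq)=T_g\prod_{h\in F}P_h,
\]
where $P_h$ is the projection onto $\ell^2(\{s\in S:s+h\in A\})$. By the
definition of $A$, we have $s+h\in A$ if and only if $s+d\in S$ for some
$d\in D$ with $d\leq h$. This says that
\[
1-P_h=\prod_{d\in D,\ d\leq h}(1-T_d^*T_d).
\]
The product is finite by Lemma \ref{digits}(2). So $P_h\in\clu$, and
$\pi(qwq)\in\clu$. \hfill $\Box$

\section{KMS states and product states}

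In this section, we attach an extremal KMS state to $\pi$ and identify a
corner of its factor. A word $w$ of degree $g$ satisfies
$\sigma_t(w)=e^{itc(g)}w$. So a state $\omega$ on $\clc$ is a $\beta$-KMS
state exactly when
\begin{equation}\label{kms}
\omega(wx)=e^{-\beta c(g)}\omega(xw)
\end{equation}
for all $x\in\clc$, all $g\in\bbz^2$ and all words $w$ of degree $g$.

The GNS representation of a state $\phi$ is denoted $\pi_\phi$. For
$\gamma\in\bbr$, let $\psi_\gamma$ be the state on $M_2(\bbc)$ with density
matrix
\[
\operatorname{diag}\Big(\frac{1}{1+e^{-\beta\gamma}},\
\frac{1}{1+e^{\beta\gamma}}\Big).
\]
For a real sequence $(\gamma_k)$, let $R(\gamma_1,\gamma_2,\dots)$ be the von
Neumann algebra generated by the CAR algebra in the GNS representation of
$\bigotimes_k\psi_{\gamma_k}$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] The GNS representation of an extremal $\beta$-KMS state generates
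a factor (\cite{BR}, Thm. 5.3.30).
\item[(F2)] A non-zero subrepresentation of a factor representation generates
an isomorphic factor. If two states satisfy $\phi\leq C\psi$ for a constant
$C$, then $\pi_\phi$ is equivalent to a subrepresentation of $\pi_\psi$
(\cite{BR}, Sections 2.3 and 2.4).
\item[(F3)] If $p$ is a non-zero projection in a factor $M$, then $pMp$ is a
factor of the same type I, II or III. The subtype $\mathrm{III}_\lambda$ is
also the same (\cite{Connes}, Cor. 3.2.8).
\item[(F4)] $R(\gamma_1,\gamma_2,\dots)$ is a factor. It is of type I if
$\sum_ke^{-\beta\gamma_k}<\infty$. The factor $R(0,0,\dots)$ is the
hyperfinite $\mathrm{II}_1$ factor. For $\gamma>0$, $R(\gamma,\gamma,\dots)$
is the Powers factor of type $\mathrm{III}_\lambda$ with
$\lambda=e^{-\beta\gamma}$ (\cite{Powers}, \cite{AW}, \cite{Connes}).
\end{enumerate}

We keep the notation of Section 2, and assume in this section that the
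sequence $c(g_k)$ is bounded below.

\begin{ppsn}\label{existence}
There is an extremal $\beta$-KMS state $\omega$ on $\clc$ which vanishes on
$\ker\pi$ and satisfies $\omega(q)>0$.
\end{ppsn}
\textit{Proof.} For $r>0$, set $c_r(m,n):=c(m,n)+rm$. Since
$m_k\geq3^{k-1}$ and $c(g_k)$ is bounded below,
\[
\sum_{s\in S}e^{-\beta c_r(s)}
=\prod_{k\geq1}\big(1+e^{-\beta c(g_k)-\beta rm_k}\big)<\infty .
\]
The sum $Z:=\sum_{a\in\bbn^2}e^{-\beta c(a)}$ is finite because
$\beta,\theta>0$. As $A=S+\bbn^2$ and $c_r\geq c$ on $\bbn^2$,
\[
\sum_{y\in A}e^{-\beta c_r(y)}\leq Z\sum_{s\in S}e^{-\beta c_r(s)} .
\]
Hence, $\rho_r\delta_y:=e^{-\beta c_r(y)}\delta_y$ defines a positive trace
class operator on $\ell^2(A)$, and the state
\[
\omega_r(x):=\Tr(\rho_r\pi(x))/\Tr(\rho_r)
\]
satisfies $\omega_r(q)\geq1/Z$. For a word $w$ of degree $g$, we have
$\rho_r\pi(w)=e^{-\beta c_r(g)}\pi(w)\rho_r$. So $\omega_r$ satisfies
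\eqref{kms} with $c_r$ in place of $c$. Any weak$^*$ cluster point of
$\omega_r$ as $r\to0$ is therefore a $\beta$-KMS state which vanishes on
$\ker\pi$ and is at least $1/Z$ at $q$.

The $\beta$-KMS states vanishing on $\ker\pi$ form a compact face of the set
of all $\beta$-KMS states, since $\ker\pi$ is spanned by its positive
elements. We have shown that some state in this face is non-zero at $q$. By
the Krein--Milman theorem, so is some extreme point of the face, and such a
point is an extremal $\beta$-KMS state. \hfill $\Box$

\begin{ppsn}\label{type}
Let $\omega$ be as in Prop. \ref{existence}. Set $M:=\pi_\omega(\clc)''$,
$p:=\pi_\omega(q)$ and $\phi:=\bigotimes_k\psi_{c(g_k)}$.
\begin{enumerate}
\item[(1)] For $x\in q\clc q$, we have $\omega(x)=\omega(q)\,\phi(\pi(x))$.
\item[(2)] If $\sum_k|c(g_k)-\gamma_k|<\infty$, then
$pMp\cong R(\gamma_1,\gamma_2,\dots)$.
\end{enumerate}
\end{ppsn}
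\textit{Proof.} By Prop. \ref{corner}, the formula
$\phi'(\pi(x)):=\omega(x)/\omega(q)$, $x\in q\clc q$, defines a state $\phi'$
on $\clu$. Applying \eqref{kms} to $z_{g_k}$ gives
\[
\phi'(U_kX)=e^{-\beta c(g_k)}\phi'(XU_k)\qquad(X\in\clu).
\]
Let $Y$ belong to the tensor product of the first $k-1$ copies of
$M_2(\bbc)$. Taking $X=U_k^*U_kY$ and using $U_k^2=0$, we get
$\phi'(U_kY)=0$. By taking adjoints, $\phi'(U_k^*Y)=0$ as well. Taking
$X=U_k^*Y$, we get
\[
\phi'(U_kU_k^*Y)=e^{-\beta c(g_k)}\phi'(U_k^*U_kY).
\]
Since $U_k^*U_k+U_kU_k^*=1$, these relations say that
$\phi'(Y\otimes W)=\phi'(Y)\psi_{c(g_k)}(W)$ for $W$ in the $k$-th copy of
$M_2(\bbc)$. By induction, $\phi'=\phi$. This proves (1).

As $\omega$ vanishes on the ideal $\ker\pi$, so does $\pi_\omega$. Hence,
$\pi(x)\mapsto\pi_\omega(x)$, $x\in q\clc q$, is a representation of $\clu$
on the range of $p$. It generates $pMp$, which is a factor by (F1) and (F3).
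If $\xi$ is the GNS vector of $\omega$, then (1) shows that $\phi$ is the
vector state of $p\xi/\|p\xi\|$. So this representation contains $\pi_\phi$,
and (F2) gives $pMp\cong\pi_\phi(\clu)''$.

Comparing density matrices, we see that
$\psi_{\gamma'}\leq e^{\beta|\gamma'-\gamma|}\psi_\gamma$ for all
$\gamma,\gamma'\in\bbr$. Consequently,
\[
\phi\leq e^{\beta\sum_k|c(g_k)-\gamma_k|}\bigotimes_k\psi_{\gamma_k}
\]
on each finite tensor product, and hence on $\clu$. By (F2) and (F4),
$\pi_\phi(\clu)''\cong R(\gamma_1,\gamma_2,\dots)$. This proves (2).
\hfill $\Box$

\section{Examples of type I, II and III}

It remains to choose the lacunary sequences. Let $\Gamma$ be the closure of
$c(\bbz^2)=\bbz+\bbz\theta$ in $\bbr$. Whatever $\theta$ is, $\Gamma$
contains $\bbz$.

\begin{lmma}\label{choice}
For every sequence $(\alpha_j)_{j\geq1}$ in $\Gamma$, there is a lacunary
sequence $(h_j)_{j\geq1}$ with $|c(h_j)-\alpha_j|<2^{-j}$ for all $j$.
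\end{lmma}
\textit{Proof.} We choose the terms recursively. Take $h\in\bbz^2$ with
$|c(h)-\alpha_j|<2^{-j-1}$. There are integers $m,n$, with $n>0$ as large as
we please, such that $|m-n\theta|<2^{-j-1}$. This is Dirichlet's
approximation theorem, and is obvious for rational $\theta$. Since
$\theta>0$, $m$ tends to infinity with $n$. So $h_j:=h+(m,-n)$ meets the
growth conditions once $n$ is large enough. \hfill $\Box$

\begin{ppsn}\label{continuum}
Let $(\gamma_k)_{k\geq1}$ be a sequence in $\Gamma\cap[0,\infty)$. There is a
continuum of extremal $\beta$-KMS states $\omega$ on $\clc$ for which
$\pi_\omega(\clc)''$ has a corner isomorphic to $R(\gamma_1,\gamma_2,\dots)$.
\end{ppsn}
\textit{Proof.} Apply Lemma \ref{choice} to the sequence
$\gamma_1,\gamma_1,\gamma_2,\gamma_2,\dots$ to get $(h_j)$. Let $J$ be a set
of positive integers containing exactly one of $2k-1$ and $2k$ for each $k$.
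There is a continuum of such sets. The subsequence $(h_j)_{j\in J}$,
enumerated as $(g_k)$, is lacunary, and satisfies $c(g_k)\geq-1$ and
$\sum_k|c(g_k)-\gamma_k|\leq1$. Prop. \ref{existence} attaches to it an
extremal $\beta$-KMS state $\omega_J$, whose factor has the required corner
by Prop. \ref{type}(2).

We claim that
\[
J=\{j:\omega_J(z_{h_j}^*z_{h_j})>0\}.
\]
If $j\in J$, then $h_j=g_k$ for some $k$. By Prop. \ref{corner} and Prop.
\ref{type}(1),
\[
\omega_J(z_{h_j}^*z_{h_j})=\omega_J(q)\,\phi(U_k^*U_k)
=\frac{\omega_J(q)}{1+e^{-\beta c(g_k)}}>0 .
\]
If $j\notin J$, then Lemma \ref{digits}(1), applied to the whole sequence
$(h_i)$, shows that $h_j$ is not in the set $D$ of the subsequence. So
$z_{h_j}\in\ker\pi$ by Prop. \ref{corner}, and
$\omega_J(z_{h_j}^*z_{h_j})=0$. This proves the claim. As the elements
$z_{h_j}\in\clc$ do not depend on $J$, the states $\omega_J$ are pairwise
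distinct. \hfill $\Box$

\begin{thm}\label{main}
Let $\theta>0$ and $\beta>0$, and let $\sigma$ be the time evolution on
$C_c^*(\bbn^2)$ with
\[
\sigma_t(v_{(m,n)})=e^{i(m+n\theta)t}v_{(m,n)} .
\]
For each of the types I, II and III, $\sigma$ has a continuum of extremal
$\beta$-KMS states of that type. Moreover, for every $\gamma>0$ in the
closure of $\bbz+\bbz\theta$, there is a continuum of type
$\mathrm{III}_\lambda$ with $\lambda=e^{-\beta\gamma}$.
\end{thm}
\textit{Proof.} Apply Prop. \ref{continuum} with $\gamma_k=k$, with
$\gamma_k=0$ and with $\gamma_k=1$. By (F3) and (F4), the resulting states
are of type I, II and III respectively. For the last assertion, take
$\gamma_k=\gamma$. \hfill $\Box$

\medskip
We close with a consequence for the question raised in \cite{SAS}.

\begin{rmrk}\label{question}\rm
Suppose $\theta$ is irrational. Then $\Gamma=\bbr$, and Theorem \ref{main}
gives type $\mathrm{III}_\lambda$ for every $\lambda\in(0,1)$. In fact, Prop.
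\ref{continuum} now realises, as a corner, every infinite tensor product of
copies of $M_2(\bbc)$ with respect to faithful states. These include factors
of type $\mathrm{III}_0$ and of type $\mathrm{III}_1$ (\cite{AW}, \cite{GS}).
So every $\lambda\in[0,1]$ occurs for a continuum of states.

Let $\tau$ be the shift $\tau(x)_k=x_{k-1}$ on $\{0,1\}^{\bbz}$, and let
$\chi(x)$ be $1$ or $-\theta$ according as $x_{-1}$ is $0$ or $1$. By Section
4 of \cite{SAS}, the extremal $\beta$-KMS states of type III correspond
bijectively to the ergodic probability measures $\mu$ of type III with
$d(\mu\circ\tau)/d\mu=e^{-\beta\chi}$. By Section 3 of \cite{SAS} and Section
2 of \cite{Sundar}, this correspondence preserves $\lambda$. Such measures
therefore exist in every Krieger type $\mathrm{III}_\lambda$,
$0\leq\lambda\leq1$. The question at the end of \cite{SAS} uses the
coordinate $x_0$ instead of $x_{-1}$, which only shifts the measure, so its
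second part has a positive answer. This translation is the only place where
we rely on results of \cite{SAS} and \cite{Sundar}.
\end{rmrk}

\end{document}
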